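\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Op}{O_\prec(n^{-1/2})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\title{\bf Prediction bands for functional time series when the estimation error does not vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the prediction error of a ridge-regularized functional autoregression whose effective number of parameters may be proportional to the length of the series. The predictor is fitted to the series that it forecasts. The process may be nonlinear and non-Gaussian, and the model may be misspecified. In this regime the innovation, misspecification and estimation errors all contribute at first order, and they do not add up. Estimation contributes Gaussian noise, but it also passes the whole error through the Wiener--Kolmogorov filter of a scalar spectral density, which solves an explicit equation. As a result, a fitted autoregression can forecast better than the best autoregression of the same order with known parameters. Leave-one-out residuals and symmetric leave-block-out residuals pass through different filters and in general have the wrong distribution. We prove that a bootstrap based on one-sided deletion, computable from a single fit, consistently estimates the conditional distribution of the error curve given the last observed curves. It yields simultaneous bands with asymptotically exact conditional coverage.
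\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\{X_t,t\in\mathbb Z\}$ be a stationary, centered sequence of random curves in $\HH=L^2[0,1]$. A standard way to forecast $X_{n+1}$ is to fit a functional autoregression of order $p$, abbreviated FAR($p$) (Bosq, 2000). Writing $x_t=(X_{t-1},\ldots,X_{t-p})$, the Tikhonov, or ridge, version of this predictor is
\begin{equation}\label{eq:ridge}
\widehat X_{n+1}=\widehat\Phi x_{n+1},\qquad
\widehat\Phi=\arg\min_\Phi\Big\{\sum_{t=1}^n\|X_t-\Phi x_t\|^2+n\rho\|\Phi\|_{HS}^2\Big\}.
\end{equation}
A prediction band requires the distribution of the error $\EE_{n+1}=X_{n+1}-\widehat X_{n+1}$, preferably given the last $k$ curves $X_{n,k}=(X_n,\ldots,X_{n-k+1})$.

Paparoditis and Shang (2023) argue that a band must account for three sources of error: the innovation, the misspecification of the model, and the estimation of its parameters. They propose a sieve bootstrap for this purpose. Their theory assumes, however, that the fitted operator converges in operator norm, so that parameter estimation disappears from the limit. It also disappears from the first-order theory for scalar series (Thombs and Schucany, 1990; Pan and Politis, 2016). Yet curves have infinitely many coordinates and functional time series are often short, so the effective number of fitted parameters can be a sizeable fraction of $n$. We ask what the distribution of $\EE_{n+1}$ is in that case, and whether it can be bootstrapped.

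An example shows that the answer is not the familiar inflation of variance. Let $X_t=0.9X_{t-2}+B_t$, with independent Brownian motions $B_t$, and fit a FAR(1) model. The best FAR(1) operator is zero. Take $\rho=\rho_0n^{-2}$, let $n\to\infty$ and then $\rho_0\to0$. By Corollary~\ref{cor}, the mean square errors, relative to the variance of $X_t$, have the following limits.
\begin{center}
\begin{tabular}{lr}
\toprule
Best FAR(1) predictor, with known parameters & 1.00\\
Prediction error of the fitted FAR(1) model & 0.38\\
Leave-one-out residuals & 0.21\\
Symmetric leave-block-out residuals & 2.00\\
\bottomrule
\end{tabular}
\end{center}
Estimation improves the forecast here. The fitted operator has memorized the transition from $X_{n-2}$ to $X_{n-1}$, and it reuses this transition because $X_n$ resembles $X_{n-2}$. Neither of the two usual kinds of cross-validation measures the resulting error.

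In this paper we give the general law behind this example. Theorem~\ref{th:law} identifies the conditional distribution of $\EE_{n+1}$ explicitly, with a uniform error bound of order $n^{-1/2+\epsilon}$, and it identifies the distributions of the cross-validation residuals. It needs no eigenvalue gaps, no correctly specified model and no consistency of $\widehat\Phi$. It also applies to vector autoregressions whose dimension is proportional to $n$. Theorem~\ref{th:boot} then establishes a bootstrap band that accounts for all three sources of error. The price is a stronger condition on the process than the $L^4$-$m$-approximability of H\"ormann and Kokoszka (2010): we require geometrically decaying, Lipschitz dependence on Gaussian innovations.

For independent observations this regime is well understood. The risk of ridge regression was computed by Dobriban and Wager (2018), Hastie et al.\ (2022) and, in Hilbert spaces, Cheng and Montanari (2024). The residual bootstrap fails (El Karoui and Purdom, 2018), while leave-one-out intervals are valid (Steinberger and Leeb, 2023). For autoregressions of small order, Ing and Wei (2003) showed that forecasting the observed series and forecasting an independent copy have the same mean square error to second order. This equivalence fails at first order in our regime.

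The closest earlier work is that of Atanasov, Zavatone-Veth and Pehlevan (2024). They derive the ridge risk for a Gaussian design with separable covariance and with noise independent of the design. They show that generalized cross-validation must be corrected, and that correlation between the test point and the sample can lower the risk. See also Moniri and Hassani (2024), and Nakakita and Imaizumi (2022) for risk bounds. In an autoregression the responses are themselves the later regressors, so the noise is not independent of the design. We also assume neither separability nor Gaussianity. The tendency of an overparameterized forecast to act as a filter of recent responses was pointed out by Nagel (2025) for stock returns. Recent work on conformal prediction for time series, such as He and Yang (2026) and Zhai, Cheng and Wu (2026), concerns the calibration step. The latter paper assumes an independently trained predictor and leaves training on the same series open.

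Our proofs adapt the leave-one-out method of random matrix theory (El Karoui, 2018; Louart and Couillet, 2018) to blocks of dependent observations. Equations of the type of \eqref{eq:g} below occur in the spectral theory of high-dimensional time series (Loubaton and Mestre, 2022). Deleting a window that begins at the target is not new either; see, for instance, Pananjady, Muthukumar and Thangaraj (2024). What is new, to our knowledge, is the law of the prediction error and the validity of the bootstrap in this regime.

Section~\ref{sec:2} states the assumptions and introduces the deterministic quantities that describe the error. Section~\ref{sec:3} contains the main results, and Section~\ref{sec:4} concludes. All proofs are in Section~\ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Setup and Examples of Processes}

We write $|\cdot|$ for Hilbert space norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Let $X_t=\Psi(\varepsilon_t,\varepsilon_{t-1},\ldots)$, where the $\varepsilon_t$ are i.i.d.\ and each is a sequence of independent standard normal variables. We assume $EX_t=0$ and $E|X_t|^2<\infty$. The covariance operators of $X_t$ and $x_t$ are $\CC$ and $\Sigma$. The order $p$ is fixed, and the effective number of parameters is measured by
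\[
\df(\rho)=\tr\{\Sigma(\Sigma+\rho)^{-1}\}.
\]

\noindent{\bf Assumption 1:} There are $M\ge1$ and $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $v\in\HH$, changing each $\varepsilon_{t-j}$ by $\eta_j\in\ell^2$ changes $\ip v{X_t}$ by at most $M\ip{\CC v}v^{1/2}\sum_{j\ge0}\kappa^j|\eta_j|$.
\item[(ii)] $\Sigma\succeq M^{-1}\mathrm{diag}(\CC,\ldots,\CC)$.
\item[(iii)] For every $j\geq1$ one can construct a copy $(\widetilde X_t)_{t\le-j}$ of $(X_t)_{t\le -j}$, independent of $(X_t)_{t\ge0}$, with $E\ip v{X_t-\widetilde X_t}^2\le M\kappa^j\ip{\CC v}v$ for all $v$ and $t\le -j$.
\end{enumerate}

\noindent{\bf Assumption 2:} For some fixed $K\ge2$, the penalty $\rho=\rho_n$ satisfies $\rho\ge n^{-K}\|\Sigma\|$ and $\df(K\rho)\le c_0n$. Here $c_0>0$ is a constant, depending only on $M,\kappa,p$, that is chosen in the proofs.

\medskip
Part (ii) of Assumption 1 is void for $p=1$. Part (iii) is weak dependence of the time-reversed process. It prevents the last curves from encoding the whole sample, and it is used only for conditional statements. Given (i), it holds for geometrically absolutely regular processes, by maximal coupling. It also holds for Gaussian processes whose spectral density operator dominates a positive multiple of $\CC$, by resampling the projection of the past on the future. Thus the assumption covers Gaussian linear processes $\CC^{1/2}\sum_j\Psi_j\varepsilon_{t-j}$ with such a spectral density and $\|\Psi_j\|\le M\kappa^j$. It also covers nonlinear moving averages $\CC^{1/2}\Gamma(\varepsilon_t,\ldots,\varepsilon_{t-q})$ with Lipschitz $\Gamma$ that satisfy (ii).

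Since $K$ is arbitrary, Assumption 2 does not require $\df(\rho)/n$ to be small. If the eigenvalues of $\CC$ are $O(j^{-\vartheta})$ with $\vartheta>1$, it holds whenever $\liminf n^\vartheta\rho>0$. It also holds for vector time series of dimension $O(n)$ with bounded $\|\CC\|$ and with $\rho$ bounded away from zero.

\subsection{The Leverage Spectrum}

For a function of the frequency, $\int f$ denotes $(2\pi)^{-1}\int_{-\pi}^\pi f(\omega)d\omega$. Put
\[
F(\omega)=\sum_{h\in\mathbb Z}\cos(h\omega)E(x_h\otimes x_0).
\]
This operator is nonnegative, and $\int F=\Sigma$. We define a scalar function $g$ and an operator $R$ by
\begin{equation}\label{eq:g}
g(\omega)=1+\frac1n\tr\{RF(\omega)\},\qquad R=\Big(\rho+\int F/g\Big)^{-1}.
\end{equation}
We call $g$ the \emph{leverage spectrum}. The Fourier coefficients of $g-1$ will turn out to approximate the cross-leverages of observations left out of the fit.

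Let $\ell$ be a linear functional with $E\ell(X_t)^2\le1$, and put $y_t=\ell(X_t)$. We allow inner products and their mean square limits, such as point evaluations of a mean square continuous curve. For $\theta\in\HH^p$, let $S_\theta$ be the spectral density of $y_t-\ip\theta{x_t}$, normalized so that $\int S_\theta$ is the variance. Set
\begin{equation}\label{eq:theta}
\theta^\circ=\arg\min_\theta\Big\{\int S_\theta/g+\rho|\theta|^2\Big\},\qquad U_t=y_t-\ip{\theta^\circ}{x_t},\qquad S=S_{\theta^\circ}.
\end{equation}
Thus $U_t$ is the residual of a population regression in which frequencies are weighted by $1/g$. Finally, define $\nu$ by
\begin{equation}\label{eq:nu}
\nu=\KK(S+\nu),\qquad (\KK f)(\omega)=\frac1n\tr\Big\{RF(\omega)R\int Ff/g^2\Big\}.
\end{equation}

\begin{prop}\label{prop}
Under Assumptions 1 and 2, equation \eqref{eq:g} has a unique continuous solution $g\ge1$, and equation \eqref{eq:nu} has a unique continuous solution $\nu$, which is nonnegative. The functions $g,S,\nu$ are bounded by a constant $C=C(M,\kappa,p,K)$, and the $h$th Fourier coefficient of $g$ is at most $C\kappa^{|h|}$ in absolute value.
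\end{prop}

For a filter $(c_j)$ we write $c(\omega)=\sum_jc_je^{-ij\omega}$. Let $(a_j)_{j\ge0}$, with $a_0=1$, be the filter that produces the one-step linear prediction errors of a scalar process with spectral density $g$. By the Kolmogorov--Szeg\H o formula,
\[
|a(\omega)|^2=\exp\Big(\int\log g\Big)\Big/g(\omega).
\]

\section{Bootstrap Prediction Bands}\label{sec:3}

\subsection{The Distribution of the Prediction Error}

Let $m=\lceil\log^2n\rceil$, and call $t$ \emph{interior} if $4m<t\le n-4m$. For interior $t$ we predict $X_t$ after omitting some terms from the sum in \eqref{eq:ridge}. This gives three kinds of residuals, the last of which is that of Burman, Chow and Nolan (1994). We attach a filter to each of them and to the prediction error, for which $t=n+1$.
\begin{center}
\begin{tabular}{lll}
\toprule
Error $\EE$ & Omitted terms & Filter $c(\omega)$\\
\midrule
Prediction error $\EE_{n+1}$ & none & $a(\omega)$\\
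One-sided residual $\EE_t^+$ & $t,\ldots,t+m$ & $a(\omega)$\\
Leave-one-out residual & $t$ & $g(\omega)^{-1}/\int g^{-1}$\\
Symmetric leave-block-out residual & $t-m,\ldots,t+m$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}\label{th:law}
Suppose that Assumptions 1 and 2 hold. Let $\EE$ be any of the four errors, let $c$ be its filter, and put
\[
Y=\sum_jc_jU_{t-j},\qquad \sigma^2=\int|c|^2\nu .
\]
Then, for every $\epsilon>0$ and $u\in\mathbb R$,
\begin{align}
E\,\ell(\EE)^2&=\int|c|^2(S+\nu)+O(n^{-1/2+\epsilon}),\label{eq:mse}\\
E\,e^{iu\ell(\EE)}&=e^{-u^2\sigma^2/2}\,Ee^{iuY}+O(n^{-1/2+\epsilon}).\label{eq:cf}
\end{align}
For the prediction error and every fixed $k$, moreover,
\begin{equation}\label{eq:ccf}
E\Big|E\big(e^{iu\ell(\EE_{n+1})}\,\big|\,X_{n,k}\big)-e^{-u^2\sigma^2/2}E\big(e^{iuY}\,\big|\,X_{n,k}\big)\Big|=O(n^{-1/2+\epsilon}).
\end{equation}
The constants depend only on $M,\kappa,p,K,k,u,\epsilon$. In particular, the process may vary with $n$.
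\end{theorem}

The prediction error thus behaves like $\sum_ja_jU_{n+1-j}$ plus an independent Gaussian variable. Its mean square is asymptotically
\[
\exp\Big(\int\log g\Big)\int\frac{S+\nu}{g}.
\]
Estimation enters in three ways. It changes the population regression through the weight $1/g$, it adds noise with spectral density $\nu$, and it applies the filter $a$.

If $\df(\rho)=o(n)$, then $g\to1$ and $\nu\to0$, and we recover the classical situation. If the regressors are serially uncorrelated, then $g$ is constant and \eqref{eq:mse} reduces to the known formula for independent data. In general the filter reflects the serial correlation of the many high-order components that the fit uses. The following special case is particularly transparent.

\begin{corollary}\label{cor}
Let a fixed process satisfy Assumption 1, and let $p=1$. Suppose that its spectral density operator is $f(\omega)\CC$, with $f>0$ and $\int f=1$, and that the eigenvalues of $\CC$ are asymptotic to a positive multiple of $j^{-\vartheta}$, $\vartheta>1$. Take $\rho=\rho_0n^{-\vartheta}$ and $\ell=\ip v\cdot$ with $\ip{\CC v}v=1$. Then $\lim_{\rho_0\to0}\lim_{n\to\infty}E\ell(\EE)^2$ equals
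\[
\vartheta\Big(\int 1/f\Big)^{-1},\qquad \vartheta\exp\int\log f,\qquad \vartheta\int f
\]
for the leave-one-out residual, the prediction error and the symmetric leave-block-out residual, respectively.
\end{corollary}

These are the harmonic, geometric and arithmetic means of $\vartheta f$, and they differ unless $f$ is constant. The factor $\vartheta$ is known for independent data as the cost of tempered overfitting (Mallinar et al., 2022). The quantity $\exp\int\log f$ is the error of the best linear predictor based on the \emph{infinite} past. A nearly interpolating FAR(1) fit therefore comes within the factor $\vartheta$ of that predictor, whatever the true order. The example of the introduction has $\vartheta=2$ and $f(\omega)=0.19\,|1-0.9e^{-2i\omega}|^{-2}$.

\subsection{Bootstrap Algorithm}

By Theorem~\ref{th:law}, the one-sided residuals carry the same filter as the prediction error. We resample them locally, in the manner of Paparoditis and Politis (2002), in order to condition on the last $k$ curves.

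\begin{enumerate}
\item[]{\bf Step 1:} Compute $Q=\big(I+(n\rho)^{-1}[\ip{x_s}{x_t}]_{s,t\le n}\big)^{-1}$ and the residual curves $\widehat r_t=\sum_sQ_{ts}X_s$.
\item[]{\bf Step 2:} For every interior $t$, put $D=\{t,\ldots,t+m\}$ and compute
\[
\EE_t^+=\sum_{s\in D}\big((Q_{DD})^{-1}\big)_{ts}\,\widehat r_s .
\]
By block inversion this is the one-sided residual, so no refitting is needed.
\item[]{\bf Step 3:} Fix an orthonormal basis of $\HH^k$ and an integer $L$. For $\xi\in\HH^k$, clip the first $L$ coordinates to $[-L,L]$. Let $\pi_i(\xi)$ be the multilinear interpolation weights of the resulting point on the grid of mesh $1/L$ in $[-L,L]^L$.
\item[]{\bf Step 4:} Draw a grid point $i$ with probability $\pi_i(X_{n,k})$. Then draw an interior $t$ with probability proportional to $\pi_i(X_{t-1,k})$, or uniformly if all these weights vanish. Set $\EE^*=\EE_t^+$.
\item[]{\bf Step 5:} Let $q^*$ be the $(1-\alpha)$-quantile of $\sup_\tau|\EE^*(\tau)|$ given the data. The band is $\widehat X_{n+1}(\tau)\pm q^*$, $\tau\in[0,1]$.
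\end{enumerate}

\subsection{Bootstrap Validity}

Simultaneous bands require some regularity of the sample paths.

\medskip
\noindent{\bf Assumption 3:}
\begin{enumerate}
\item[(i)] The process does not depend on $n$. Moreover, $\rho\to0$, $L\to\infty$ and $L\log L=o(\log n)$.
\item[(ii)] The curves are continuous, and $E|X_t(\tau)-X_t(\tau')|^2\le M|\tau-\tau'|^{2\gamma}$ for some $\gamma>0$.
\item[(iii)] Almost surely, given $(\varepsilon_t)_{t\le0}$, the distribution of $\sup_\tau|X_1(\tau)-f(\tau)|$ has no atoms for any continuous $f$.
\end{enumerate}
Part (iii) holds, for example, if $X_1$ is conditionally Gaussian with a positive continuous variance function.

\begin{theorem}\label{th:boot}
Suppose that Assumptions 1, 2 and 3 hold, and let $d$ be the bounded Lipschitz metric for distributions on $C[0,1]$. Then, in probability,
\[
d\big(\mathcal L(\EE^*\mid\text{data}),\ \mathcal L(\EE_{n+1}\mid X_{n,k})\big)\to0
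\]
and
\[
P\Big(|X_{n+1}(\tau)-\widehat X_{n+1}(\tau)|\le q^*\ \text{for all }\tau\in[0,1]\ \Big|\ X_{n,k}\Big)\to1-\alpha .
\]
\end{theorem}

The same algorithm is valid whether or not the estimation error vanishes, so the user need not know which regime applies. Bands of variable width are obtained by first dividing the responses by a fixed positive continuous function, with Assumption 3(iii) stated for the weighted supremum.

\section{Conclusions}\label{sec:4}

When the complexity of a functional autoregression is comparable to the sample size, fitting it also filters its errors. We have identified the filter and the resulting error distribution, and we have shown that one-sided deletion yields conditionally valid bands. Our results concern one-step ridge predictors of fixed order. They do not cover truncation at estimated principal components, orders $p$ proportional to $n$, or heavy tails, and we have not studied finite-sample performance numerically.

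\section{Auxiliary Results and Proofs}\label{sec:5}

Constants $C,c>0$ depend only on $M,\kappa,p,K$, and $C_1$ depends only on $M,\kappa,p$. Their values may change from line to line, and $n$ is large. We write $\xi\prec\delta_n$, or $\xi=O_\prec(\delta_n)$, if $\|\xi\|_q\le C_{q,\epsilon}n^\epsilon\delta_n$ for all $q\ge1$ and $\epsilon>0$. Such bounds survive multiplication by powers of $m$ and maxima over polynomially many indices. A quantity is \emph{negligible} if it is $O_\prec(n^{-A})$ for every $A$.

We use two dimension-free facts about a function $\phi$ of independent standard normal variables (Pisier, 1986; Ledoux, 2001). If $\phi$ is $1$-Lipschitz, then $P(|\phi-E\phi|>x)\le2e^{-x^2/2}$. For locally Lipschitz $\phi$, the Poincar\'e inequality $\|\phi-E\phi\|_q\le C_q\|\,|\nabla\phi|\,\|_q$ holds.

By Assumption 1(ii), the bound in Assumption 1(i) holds for $x_t$ and $\Sigma$ in place of $X_t$ and $\CC$, with $C_1$ in place of $M$. The Poincar\'e inequality, applied to $E(\ip v{x_h}\mid\varepsilon_t,t\le0)$, then gives
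\begin{equation}\label{eq:decay}
|E\ip v{x_h}\ip{v'}{x_0}|\le C_1\kappa^{|h|}\ip{\Sigma v}v^{1/2}\ip{\Sigma v'}{v'}^{1/2},\qquad F(\omega)\preceq C_1\Sigma .
\end{equation}
In the same way, the spectral density of $y_t$ is at most $C_1$.

\medskip
\noindent{\bf Proof of Proposition~\ref{prop}:}
Write \eqref{eq:g} as $g=\mathcal F(g)$. The map $\mathcal F$ is monotone, and its values are bounded and equicontinuous for fixed $n$. The iterates starting from $g=1$ therefore increase to a continuous fixed point.

For $\lambda\ge1$ we have $\mathcal F(\lambda g)-1\le\lambda\{\mathcal F(g)-1\}$. Let $g_1,g_2\geq1$ be continuous with $|g_i-\mathcal F(g_i)|\le\delta<1$, and suppose that $\lambda=\max(g_1/g_2)\ge1$. At a maximizing frequency,
\[
\lambda g_2=g_1\le\delta+\mathcal F(\lambda g_2)\le\delta+1+\lambda(g_2+\delta-1).
\]
Hence
\begin{equation}\label{eq:stab}
\max(g_1/g_2)\le(1+\delta)/(1-\delta).
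\end{equation}
Taking $\delta=0$ proves uniqueness.

Let $g_+=\max g$. Since $R\preceq(\rho+\Sigma/g_+)^{-1}$, we have $g_+\le1+C_1g_+\df(g_+\rho)/n$. Choose $c_0\le1/(2C_1)$. Then $g_+>K$ would imply $g_+\le2$, so $g_+\le K$. Also $\tr(R\Sigma)\le K\df(K\rho)\le Cn$, and \eqref{eq:decay} gives the bound on the Fourier coefficients.

Comparison with $\theta=0$ in \eqref{eq:theta} gives $\ip{(\rho+\Sigma)\theta^\circ}{\theta^\circ}\le C$, and thus $S\le C$. The operator $\KK$ preserves positivity. Since $R(\int F/g)R\preceq R$,
\[
\KK g\le g-1\le(1-1/K)g .
\]
So $\KK$ is a contraction in the norm $\sup|f|/g$, with constant $1-1/K$. This proves the assertions about $\nu$. \hfill$\Box$

\medskip
\noindent{\bf Rescaling.}
Put $z_t=(\rho+\Sigma)^{-1/2}x_t$ and $\Lambda=\rho(\rho+\Sigma)^{-1}$. Replacing $x_t$ by $z_t$ and the penalty $\rho$ by $\Lambda$ changes neither the predictions nor $g,U_t,S,\nu$. Until the end of the proof of Theorem~\ref{th:law}, the symbols $F,R,S_\theta,\theta^\circ$ refer to the rescaled regressors. The covariance $\Sigma_z$ of $z_t$ satisfies
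\[
\Sigma_z+\Lambda=I,\qquad \tr\Sigma_z=\df(\rho)\le K\df(K\rho)\le Cn .
\]
Further, $\|\Lambda^{-1}\|\le1+n^K$ and $\|R\|+|\theta^\circ|\le C$. Define $\Gamma_h$ by $E\ip{z_0}{Az_h}=\tr(A\Gamma_h)$. By \eqref{eq:decay}, its operator norm is at most $C\kappa^{|h|}$ and its trace norm is at most $Cn\kappa^{|h|}$. By Young's inequality, the derivatives in any unit direction in the space of all innovations satisfy
\begin{equation}\label{eq:lip}
\sum_t\big(|dz_t|^2+|dy_t|^2\big)\le C .
\end{equation}

\noindent{\bf Truncation.}
Replace $X_t$ by $E(X_t\mid\varepsilon_{t-m+p},\ldots,\varepsilon_t)$. This preserves the Lipschitz bounds. By the Poincar\'e inequality it changes each standardized linear functional by $O(\kappa^m)$ in every $L^q$. It therefore changes $z_t,y_t$ and their second moments negligibly. Since $\|\Lambda^{-1}\|\le1+n^K$, all fitted quantities also change negligibly. We work with the truncated process unless stated otherwise. Families of pairs $(z_t,y_t)$ whose index sets are more than $m$ apart are now independent.

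\medskip
\noindent{\bf Fits on subsets.}
Call $T\subset\mathbb Z$ \emph{admissible} if it differs from $[n]=\{1,\ldots,n\}$ in $O(m)$ elements. The lemmas hold for any fixed implied constant. Let $Z$ be the operator with columns $z_t$, $t\in T$. For a deterministic $w$ with $|w|\le1$, put
\[
R_T=(\Lambda+n^{-1}ZZ^*)^{-1},\qquad \theta_T=R_T(w+n^{-1}Zy),\qquad r=y-Z^*\theta_T .
\]
We have $w=0$ except in Lemma~\ref{lem:mean}, where we also use $y=0$ to study $R_Tw$. For $w=0$ we have $r=Q_Ty$ with $Q_T=I-n^{-1}Z^*R_TZ$, and $0\preceq Q_T\preceq I$. The normal equations give, for any set $J$,
\begin{equation}\label{eq:normal}
\Lambda\theta_T=w+\frac1n\sum_{t\in T}z_tr_t,\qquad
\theta_T-\theta_{T\setminus J}=\frac1nR_{T\setminus J}\sum_{s\in T\cap J}z_sr_s .
\end{equation}
We write $\widehat\theta=\theta_{[n]}$ and $\bar R=ER_{[n]}$.

\begin{lem}\label{lem:conc}
Let $T$ be admissible, and let $v$ and $A$ be deterministic.
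\begin{enumerate}
\item[(a)] The $L^q$ norms of $y_t$, $\ip v{z_t}/|v|$ and $|z_t|/\sqrt n$ are at most $C_q$, and
\[
n^{-1}\ip{z_t}{Az_s}=n^{-1}\tr(A\Gamma_{s-t})+O_\prec(\|A\|n^{-1/2}).
\]
\item[(b)] The $L^q$ norms of $\|Z\|/\sqrt n$, $\|R_T\|$ and $|\theta_T|$ are at most $C_q$.
\item[(c)] For trace class $A$, $\tr\{(R_T-\bar R)A\}\prec\|A\|$.
\item[(d)] The derivative of $\widehat\theta$ with respect to the innovations has operator norm $\Op$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Part (a) follows from \eqref{eq:lip} and the Poincar\'e inequality. The gradient of the bilinear form is at most $C\|A\|(|z_s|+|z_t|)$.

For (b), let $b\in\mathbb R^T$ be a unit vector. The function $|Zb|$ is $C$-Lipschitz, and $E|Zb|^2\le Cn$. Concentration and a net of the unit sphere give $P(\|Z\|>C\sqrt n+x)\le e^{-n-cx^2}$.

Let $V$ be spanned by the eigenfunctions of $\Sigma$ with eigenvalues at least $K\rho$. Then $\dim V\le2c_0n$, $\Sigma_z\succeq1/2$ on $V$, and $\Lambda\succeq1/(K+1)$ on $V^\perp$. If $v\in V$ and $\ip{\Sigma_zv}v=1$, then $|Z^*v|$ is $C_1$-Lipschitz with second moment $n(1+o(1))$. It therefore lies in $[0.9\sqrt n,1.1\sqrt n]$ except with probability $2e^{-n/C_1}$. Take a $1/10$-net of these vectors with at most $21^{2c_0n}$ elements. If $c_0$ is small enough, we obtain $|Z^*v|\ge\sqrt n|v|/3$ for all $v\in V$, except with probability $Ce^{-cn}$.

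For $v=v_1+v_2\in V\oplus V^\perp$ it follows that $|v_1|\le3n^{-1/2}|Z^*v|+C|v_2|$, while $|v_2|^2\le(K+1)\ip{\Lambda v}v$. Thus $\|R_T\|\le C$ except with probability $Ce^{-cn}$. We always have $\|R_T\|\le1+n^K$, and (b) follows.

For (c), the rank of $R_T-R_{[n]}$ is $O(m)$, so we may take $T=[n]$. We have $dR_T=-n^{-1}R_T(dZ\,Z^*+Z\,dZ^*)R_T$. Here $\|dZ\|_{HS}\le C$ and $\|Z\|_{HS}\prec n$. The gradient of $\tr(R_TA)$ is therefore $O_\prec(\|A\|)$, and the Poincar\'e inequality applies.

Part (d) follows from (b), \eqref{eq:lip} and $d\widehat\theta=n^{-1}R_{[n]}\{dZ\,r+Z(dy-dZ^*\widehat\theta)\}$. \hfill$\Box$

\begin{lem}\label{lem:inv}
Let $G\succeq I$ be a symmetric matrix indexed by $\mathbb Z$, with $|G_{st}|\le C\kappa^{|s-t|}$. For every $T\subset\mathbb Z$, the principal submatrix $G_T$ satisfies $|(G_T^{-1})_{st}|\le2e^{-c|s-t|}$. Row $t$ of $G_T^{-1}$ changes negligibly in $\ell^1$ if $T$ is replaced by $T\cap[t-m,t+m]$.
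\end{lem}

\noindent{\bf Proof:}
Let $W$ be diagonal with entries $\exp\{c\min(|s-t|,N)\}$. For small $c$, the Schur test gives $\|WG_TW^{-1}-G_T\|\le1/2$, uniformly in $N$. Hence $\|WG_T^{-1}W^{-1}\|\le2$, which gives the first claim. Next, extend column $t$ of the smaller inverse by zeros. Its image under $G_T$ differs from the $t$th unit vector by $O(e^{-cm})$ in $\ell^1$. Apply $G_T^{-1}$. \hfill$\Box$

\medskip
Put $\bar g=1+n^{-1}\tr(\bar RF)$. Let $G$ and $\bar G$ be the Toeplitz matrices with symbols $g$ and $\bar g$. Lemma~\ref{lem:inv} applies to both. Write $J(t)=[t-3m,t+3m]$. The next lemma is the source of the filters.

\begin{lem}\label{lem:local}
For admissible $T,T'$ and $s,t\in T$, we have $r_t\prec1$ and $|\theta_T-\theta_{T'}|\prec n^{-1/2}$. Moreover,
\begin{align}
r_t&=\sum_{s\in T,\,|s-t|\le m}(\bar G_T^{-1})_{ts}\big(y_s-\ip{z_s}{\theta_{T\setminus J(t)}}\big)+\Op,\label{eq:local}\\
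(Q_T)_{ts}&=(\bar G_T^{-1})_{ts}+\Op .\label{eq:Q}
\end{align}
In \eqref{eq:local}, the set $J(t)$ may be enlarged by $O(m)$ indices.
\end{lem}

\noindent{\bf Proof:}
Let $I(t)=[t-2m,t+2m]$ and $W_t=y_t-\ip{z_t}{\theta_{T\setminus I(t)}}$. By independence, $W_t\prec1$. Equation \eqref{eq:normal} gives the exact identity
\[
W_t=r_t+\sum_{s\in T\cap I(t)}n^{-1}\ip{z_t}{R_{T\setminus I(t)}z_s}\,r_s .
\]
If $|s-t|\le m$, the pair $(z_s,z_t)$ is independent of $R_{T\setminus I(t)}$. By Lemma~\ref{lem:conc}, the coefficient of $r_s$ in the sum is then $(\bar G-I)_{ts}+\Op$. If $|s-t|>m$, then $z_t$ is independent of $R_{T\setminus I(t)}z_s$, which has norm $O_\prec(\sqrt n)$. In this case the coefficient is $\Op$, and $\bar G_{ts}$ is negligible. Hence
\begin{equation}\label{eq:Gr}
\bar G_Tr=W+\Delta r,\qquad \max_t\sum_s|\Delta_{ts}|\prec n^{-1/2}.
\end{equation}
Since $|r|\prec\sqrt n$, every entry of $\Delta r$ is $O_\prec(1)$. Lemma~\ref{lem:inv} now gives $\max_t|r_t|\prec1$. Using this in \eqref{eq:Gr} yields $r_t=(\bar G_T^{-1}W)_t+\Op$.

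The bound on $\theta_T-\theta_{T'}$ follows from \eqref{eq:normal}, by comparing both fits with $\theta_{T\cap T'}$. For $|s-t|\le m$, the vector $\theta_{T\setminus I(s)}-\theta_{T\setminus J(t)}$ is independent of $z_s$ and has norm $\Op$. This remains true if $J(t)$ is enlarged, and \eqref{eq:local} follows.

Finally, \eqref{eq:Gr} also holds when $w=0$ and $y$ is the $s$th unit vector. Then $|r|\le1$ and $|\theta_{T\setminus I(t)}|\prec n^{-1/2}$, so $W_t=1_{\{s=t\}}+\Op$. This proves \eqref{eq:Q}. \hfill$\Box$

\begin{lem}\label{lem:mean}
The quantities $\sup|\bar g-g|$, $\|\bar R-R\|$ and $|E\widehat\theta-\theta^\circ|$ are $\Op$. Consequently, Lemma~\ref{lem:local} holds with $G$ in place of $\bar G$.
\end{lem}

\noindent{\bf Proof:}
For an even positive function $f$, let $q_h$ be the Fourier coefficients of $1/f$. Put $b_f=\sum_hq_hE(z_0y_h)$ and $\Sigma_f=\int F/f$. For deterministic $\theta$,
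\[
E\Big[z_t\sum_hq_h\big(y_{t+h}-\ip{z_{t+h}}\theta\big)\Big]=b_f-\Sigma_f\theta=-\frac12\nabla_\theta\int S_\theta/f .
\]
In particular, $\theta^\circ=Rb_g$.

Take $T=[n]$, and write $\theta_{(t)}=\theta_{[n]\setminus J(t)}$ and $R_{(t)}=R_{[n]\setminus J(t)}$. For interior $t$, Lemma~\ref{lem:inv} shows that the coefficients in \eqref{eq:local} are, up to negligible terms, the Fourier coefficients of $1/\bar g$. Condition on $\theta_{(t)}$. For every unit vector $v$ we obtain
\begin{equation}\label{eq:score}
E\{\ip v{z_t}r_t\}=\ip v{b_{\bar g}-\Sigma_{\bar g}E\widehat\theta}+\Op .
\end{equation}
Insert this in the first equation of \eqref{eq:normal}. The $O(m)$ other indices contribute $O_\prec(1/n)$. Hence, in norm,
\[
(\Lambda+\Sigma_{\bar g})E\widehat\theta=w+b_{\bar g}+\Op ,
\]
and $\Lambda+\Sigma_{\bar g}\succeq I/\max\bar g$.

Taking $y=0$ and all unit vectors $w$ gives $\|\bar R-(\Lambda+\Sigma_{\bar g})^{-1}\|\prec n^{-1/2}$. Since $\tr F\le Cn$, it follows that $\bar g=\mathcal F(\bar g)+\Op$ uniformly. Now \eqref{eq:stab} gives the first assertion, and the second follows. Taking $w=0$ gives the third. The last claim holds because $\|G_T^{-1}-\bar G_T^{-1}\|\le\sup|g-\bar g|$. \hfill$\Box$

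\begin{lem}\label{lem:clt}
Let $\bar S=ES_{\widehat\theta}$. Then $\sup|\bar S-S-\nu|\prec n^{-1/2}$. Further, let $(z_t')$ be an independent copy of $(z_t)$, and let $(c_j)$ be real with $\sum|c_j|\le C$. Put $\zeta=\sum_jc_jz'_{-j}$, $N=\ip\zeta{\widehat\theta-\theta^\circ}$ and $\sigma^2=\int|c|^2\nu$. For fixed $u$,
\begin{equation}\label{eq:clt}
E\big|E(e^{iuN}\mid\zeta)-e^{-u^2\sigma^2/2}\big|\prec n^{-1/2}.
\end{equation}
\end{lem}

\noindent{\bf Proof:}
Let $b=b(\zeta)$ be measurable with $|b|\le1$, and let $\psi(0),\psi',\psi''$ be bounded by a constant. We first prove the approximate Stein identity
\begin{equation}\label{eq:stein}
E\{bN\psi(N)\}=\Big(\int|c|^2\KK\bar S\Big)E\{b\psi'(N)\}+\Op,
\end{equation}
uniformly in $b$. By linearity it suffices to treat real $b$ and $\psi$.

Let $E'$ denote expectation over $\zeta$, and define
\begin{align*}
V(\theta)&=R\,E'\{b\,\psi(\ip\zeta{\theta-\theta^\circ})\zeta\},\\
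B(\theta)&=E'\{b\,\psi'(\ip\zeta{\theta-\theta^\circ})\,\zeta\otimes\zeta\},\qquad
\chi(\theta)=E'\{b\,\psi'(\ip\zeta{\theta-\theta^\circ})\}.
\end{align*}
By Lemma~\ref{lem:conc}(a), we have $|V(\theta)|\le C(1+|\theta|)$ and $\|B(\theta)\|\le C$. The maps $V$ and $\chi$ are $C$-Lipschitz, and
\[
|V(\theta+\delta)-V(\theta)-RB(\theta)\delta|\le C|\delta|^2 .
\]
The left side of \eqref{eq:stein} is $E\ip{V(\widehat\theta)}{R^{-1}(\widehat\theta-\theta^\circ)}$. By \eqref{eq:normal} and $R^{-1}=\Lambda+\Sigma_g$, it equals
\begin{equation}\label{eq:split}
\frac1n\sum_{t=1}^nE\{\ip{V(\widehat\theta)}{z_t}r_t\}-E\ip{V(\widehat\theta)}{b_g-\Sigma_g\widehat\theta}.
\end{equation}
Indices that are not interior contribute $\Op$. For interior $t$, expand $V$ at $\theta_{(t)}$ and use the second equation of \eqref{eq:normal}. Since $|z_t|\,|\widehat\theta-\theta_{(t)}|^2\prec n^{-1/2}$,
\[
\ip{V(\widehat\theta)}{z_t}=\ip{V(\theta_{(t)})}{z_t}+\sum_{s\in J(t)}H_{ts}r_s+\Op,
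\]
where $H_{ts}=n^{-1}\ip{z_t}{RB(\theta_{(t)})R_{(t)}z_s}$. Multiply the first term by $r_t$ and condition on $\theta_{(t)}$, as in \eqref{eq:score}. Its expectation cancels the last term of \eqref{eq:split} up to $\Op$.

For $|s-t|>m$, independence of $z_t$ gives $H_{ts}\prec n^{-1/2}$. Let $|s-t|\le m$, and let $A=\int|c|^2F$ be the covariance of $\zeta$. Apply Lemma~\ref{lem:conc}(a) first to $(z_s,z_t)$ and then, by bilinearity, to $\zeta$. Then apply Lemmas~\ref{lem:conc}(c) and \ref{lem:mean}. This gives
\begin{align*}
H_{ts}&=E'\big\{b\,\psi'(\ip\zeta{\theta_{(t)}-\theta^\circ})\,n^{-1}\ip\zeta{R_{(t)}\Gamma_{s-t}R\zeta}\big\}+\Op\\
&=\chi(\theta_{(t)})\,n^{-1}\tr(RAR\,\Gamma_{s-t})+\Op .
\end{align*}
By Lemmas~\ref{lem:conc}(d) and \ref{lem:local} and the Poincar\'e inequality, $\chi(\theta_{(t)})=E\{b\psi'(N)\}+\Op$. Use \eqref{eq:local} for both $r_s$ and $r_t$, with the common deleted set $J(s)\cup J(t)$. Conditioning on the remaining fit yields
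\[
E(r_sr_t)=\int\cos\{(s-t)\omega\}\,\bar S/g^2+\Op .
\]
Summing over $s$ produces the factor $n^{-1}\tr(RAR\int F\bar S/g^2)=\int|c|^2\KK\bar S$. This proves \eqref{eq:stein}.

Now let $\bar\nu(\omega)=E\ip{\widehat\theta-\theta^\circ}{F(\omega)(\widehat\theta-\theta^\circ)}$. Since $S_\theta$ is quadratic in $\theta$, Lemma~\ref{lem:mean} gives $\bar S=S+\bar\nu+\Op$. With $b=1$ and $\psi(x)=x$, equation \eqref{eq:stein} reads
\[
\int|c|^2(\bar\nu-\KK\bar S)\prec n^{-1/2}.
\]
Take $c(\omega)=1$ and $c(\omega)=1+e^{-ih\omega}$. It follows that every Fourier coefficient of the even function $\bar\nu-\KK\bar S$ is $\Op$. The $h$th coefficient is also $O(\kappa^{|h|})$. Hence $\bar\nu=\KK(S+\bar\nu)+\Op$ uniformly. As $\KK$ is a contraction, $\bar\nu=\nu+\Op$. This proves the first assertion, and it shows that the factor in \eqref{eq:stein} is $\sigma^2+\Op$.

Finally, take $\psi(x)=e^{iux}$. The function $\varphi(u)=E(be^{iuN})$ satisfies $\varphi'(u)=-u\sigma^2\varphi(u)+\Op$ on bounded intervals. Thus $\varphi(u)=e^{-u^2\sigma^2/2}Eb+\Op$. Taking the supremum over $b$ gives \eqref{eq:clt}. \hfill$\Box$

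\medskip
\noindent{\bf Proof of Theorem~\ref{th:law}:}
Let $T$ consist of the indices used in the fit together with the target index $t$. By the Sherman--Morrison formula,
\[
\ell(\EE)=\frac{r_t}{(Q_T)_{tt}},\qquad \frac1{(Q_T)_{tt}}=1+n^{-1}\ip{z_t}{R_{T\setminus\{t\}}z_t}\prec1 .
\]
By Lemma~\ref{lem:inv}, row $t$ of $G_T^{-1}$ may be computed with $T$ replaced by $(-\infty,t]$ in the first two cases, by $\mathbb Z$ in the third, and by $\{t\}$ in the fourth. Divide this row by its diagonal entry, which is at least $1/K$. In the last two cases the result is plainly the stated filter. In the first two it solves the normal equations for one-step prediction with spectral density $g$, so it equals $a$. Lemmas~\ref{lem:local} and \ref{lem:mean} therefore give
\begin{align}
\ell(\EE)&=\sum_{|j|\le m}c_j\big(y_{t-j}-\ip{z_{t-j}}{\theta_{(t)}}\big)+\Op\label{eq:main}\\
&=Y-\ip{\zeta_t}{\theta_{(t)}-\theta^\circ}+\Op,\qquad \zeta_t=\sum_{|j|\le m}c_jz_{t-j}.\notag
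\end{align}
The observations with $|j|\le m$ are independent of $\theta_{(t)}$, and $|\theta_{(t)}-\widehat\theta|\prec n^{-1/2}$. Conditioning on $\theta_{(t)}$ gives $E\ell(\EE)^2=\int|c|^2\bar S+\Op$, which is \eqref{eq:mse} by Lemma~\ref{lem:clt}. Conditioning instead on these observations and using \eqref{eq:clt} gives \eqref{eq:cf}.

For \eqref{eq:ccf}, let $t=n+1$ and return to the untruncated process, at a negligible cost. The variables $\zeta_t$, $\sum_{j\le m}a_jU_{t-j}$ and $X_{n,k}$ are measurable with respect to $\mathcal G=\sigma(X_s,s\ge t-2m)$. The fit $\theta_{(t)}$ uses only curves with $s<t-3m$. By Assumption 1(iii), it is within a negligible distance of a copy that is independent of $\mathcal G$. Condition on $\mathcal G$, apply \eqref{eq:clt}, and then take conditional expectations given $X_{n,k}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}:}
We use the original scale. By \eqref{eq:g}, $g=1+\beta_nf$ for some $\beta_n>0$. For $\beta>0$ put
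\[
\mu=\int\frac f{1+\beta f},\qquad H=\frac{\beta f}{1+\beta f},\qquad \phi=\frac{\int H\cos\omega}{\int H}.
\]
At $\beta=\beta_n$ we have $R=(\rho+\mu\CC)^{-1}$, and \eqref{eq:g} becomes $\int H=\df(\rho/\mu)/n$. By Riemann sums, the right side tends to $A(\mu/\rho_0)^{1/\vartheta}$ for a constant $A>0$. The left side increases in $\beta$ and the right side decreases. So $\beta_n$ tends to the unique solution $\beta$ of the limiting equation, and $\beta\to\infty$ as $\rho_0\to0$. Also
\[
\frac{\tr\{(\mu R\CC)^2\}}{\tr(\mu R\CC)}\to\frac{\int_0^\infty(1+x^\vartheta)^{-2}dx}{\int_0^\infty(1+x^\vartheta)^{-1}dx}=1-\frac1\vartheta .
\]
We have $\theta^\circ=\phi\mu R\CC v$, so $S\to|1-\phi e^{-i\omega}|^2f$. By \eqref{eq:nu}, $\nu\to bf$, where
\[
b=\Big(1-\frac1\vartheta\Big)\frac{\int H^2\big(|1-\phi e^{-i\omega}|^2+b\big)}{\int H}.
\]
As $\beta\to\infty$, we have $H\to1$, $\phi\to0$ and $b\to\vartheta-1$. Hence $S+\nu\to\vartheta f$. The filters do not change when $g$ is rescaled, and $g/\beta\to f$. The three limits now follow from \eqref{eq:mse}. \hfill$\Box$

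\medskip
\noindent{\bf Proof of Theorem~\ref{th:boot}:}
It suffices to show that every subsequence has a further subsequence along which the assertions hold. When taking limits we shift time so that the target is always $X_1$, and we write $\xi$ for the last $k$ curves.

\smallskip
\emph{Step 1: the conditional distribution.}
By \eqref{eq:main}, Lemma~\ref{lem:conc} and linearity in $\ell$,
\begin{equation}\label{eq:mom}
\|\ell(\EE)\|_q\le C_q\|\ell(X_0)\|_2
\end{equation}
for $\EE=\EE_{n+1}$ and $\EE=\EE_t^+$. By Assumption 3(ii) and the Kolmogorov--Chentsov theorem, the H\"older norms of order $\gamma/2$ of these curves are bounded in every $L^q$. In particular, the curves are tight in $C[0,1]$.

By Proposition~\ref{prop}, we may pass to a subsequence along which $g\to g_\infty$ uniformly. By Lemma~\ref{lem:inv}, the filter $a$ then converges in $\ell^1$. Since $\rho\to0$, comparison with any fixed $\theta$ in \eqref{eq:theta} shows that $\theta^\circ$ is a minimizing sequence for $\int S_\theta/g_\infty$. This functional is the square of a Hilbert norm of $y_0-\ip\theta{x_0}$ that is equivalent to the $L^2$ norm. So $U_0$ converges in $L^2$ for every $\ell$. The variances $\sigma^2=\sigma^2(\ell)$ are quadratic forms bounded by $C\|\ell(X_0)\|_2^2$. By separability, they converge for all $\ell$ along a further subsequence.

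By \eqref{eq:ccf}, the conditional characteristic functions of the finite-dimensional distributions of $\EE_{n+1}$ converge in $L^1$ to those of $\EE_\infty=Y_\infty+N_\infty$. Here $N_\infty$ is Gaussian and independent of the innovations, and $Y_\infty-X_1$ is a function of $(\varepsilon_t)_{t\le0}$. Both processes satisfy \eqref{eq:mom} and thus have continuous versions. Tightness and the Stone--Weierstrass theorem give
\begin{equation}\label{eq:fn}
f_n(\xi):=E\{\phi(\EE_{n+1})\mid\xi\}\to f(\xi):=E\{\phi(\EE_\infty)\mid\xi\}\quad\text{in }L^1
\end{equation}
for every bounded Lipschitz function $\phi$ on $C[0,1]$.

\smallskip
\emph{Step 2: a law of large numbers.}
Let $n'$ be the number of interior indices. We claim that for some $\delta>0$, uniformly in $i$,
\begin{equation}\label{eq:lln}
E\Big|\frac1{n'}\sum_{t\text{ interior}}\pi_i(X_{t-1,k})\phi(\EE_t^+)-E\{\pi_i(\xi)f_n(\xi)\}\Big|=O(n^{-\delta}).
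\end{equation}
The Lipschitz constant of $\pi_i$ is polynomial in $L$, so we may use the truncated process. We also use the rescaled regressors. Let $\phi_n$ be $\phi$ applied to the linear interpolant of a curve on $\lceil n^{1/4}\rceil$ equally spaced points. By the H\"older bound, replacing $\phi$ by $\phi_n$ costs $O_\prec(n^{-\gamma/8})$.

For a family $\Theta=(\theta(\tau))$ of coefficient vectors indexed by these points, put
\[
h_t(\Theta)=\pi_i(X_{t-1,k})\,\phi_n\Big(\sum_{j\le m}a_j\{X_{t-j}(\cdot)-\ip{z_{t-j}}{\theta(\cdot)}\}\Big),\qquad \mu(\Theta)=Eh_t(\Theta).
\]
Then $|\mu(\Theta)-\mu(\Theta')|\le C\sum_\tau|\theta(\tau)-\theta'(\tau)|$. Let $\Theta_T$ collect the fits on $T$ for the responses $X_t(\tau)$, and let $\bar\mu=E\mu(\Theta_{[n]})$. Lemmas~\ref{lem:conc}(d) and \ref{lem:local} give $\mu(\Theta_T)=\bar\mu+O_\prec(n^{-1/4})$ for admissible $T$.

By \eqref{eq:main}, the $t$th summand in \eqref{eq:lln} is $h_t(\Theta_{[n]\setminus J(t)})$ up to a negative power of $n$. Its expectation is therefore $\bar\mu$ to that accuracy. The same argument at $t=n+1$ applies to $E\{\pi_i(\xi)f_n(\xi)\}$. If $|t-t'|>6m$, we may delete $J(t)\cup J(t')$ in both summands. They are then conditionally independent given the remaining fit, so the expectation of their product is $\bar\mu^2$ up to a negative power of $n$. This proves \eqref{eq:lln}.

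\smallskip
\emph{Step 3: the bootstrap distribution.}
There are $(2L^2+1)^L=n^{o(1)}$ grid points $i$. Those with $E\pi_i(\xi)<n^{-\delta/4}$ therefore have total weight $o_P(1)$ at $\xi$. With probability tending to one, all deviations in \eqref{eq:lln}, both for $\phi$ and for the constant function $1$, are below $n^{-\delta/2}$. Hence
\[
E\{\phi(\EE^*)\mid\text{data}\}=(P_nf_n)(\xi)+o_P(1),\qquad
P_nf=\sum_i\pi_i\,\frac{E\{\pi_i(\xi)f(\xi)\}}{E\pi_i(\xi)} .
\]
Let $\xi_n$ be a grid point drawn with probabilities $\pi_i(\xi)$, viewed as an element of $\HH^k$. Then $P_nf(\xi)=E[E\{f(\xi)\mid\xi_n\}\mid\xi]$, so $P_n$ is an $L^1$ contraction. Since $\xi_n\to\xi$, for bounded continuous $f$ we have
\[
E|P_nf(\xi)-f(\xi)|\le2E|f(\xi_n)-f(\xi)|\to0 .
\]
By density, $P_nf\to f$ in $L^1$ for every integrable $f$. Together with \eqref{eq:fn}, this shows that both distributions in the theorem converge weakly, in probability, to $\mathcal L(\EE_\infty\mid\xi)$. The first assertion follows.

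\smallskip
\emph{Step 4: coverage.}
Condition on $N_\infty$ and the past innovations. Assumption 3(iii) shows that the distribution function $D$ of $\sup_\tau|\EE_\infty(\tau)|$ given $\xi$ is almost surely continuous. The corresponding distribution functions for $\EE^*$ and $\EE_{n+1}$ therefore converge to $D$ uniformly, in probability. For small $\eta>0$, choose $\xi$-measurable $q_\pm$ with $D(q_\pm)=1-\alpha\pm\eta$. Then $P(q_-\le q^*\le q_+)\to1$. So the conditional coverage lies within $\eta+o_P(1)$ of $1-\alpha$, and $\eta$ is arbitrary. \hfill$\Box$

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Atanasov, A., Zavatone-Veth, J. A. and Pehlevan, C. (2024). Risk and cross validation in ridge regression with correlated samples. arXiv:2408.04607.
\item Bosq, D. (2000). \emph{Linear Processes in Function Spaces}. Springer.
\item Burman, P., Chow, E. and Nolan, D. (1994). A cross-validatory method for dependent data. \emph{Biometrika} 81.
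\item Cheng, C. and Montanari, A. (2024). Dimension free ridge regression. \emph{Ann. Statist.} 52.
\item Dobriban, E. and Wager, S. (2018). High-dimensional asymptotics of prediction: ridge regression and classification. \emph{Ann. Statist.} 46.
\item El Karoui, N. (2018). On the impact of predictor geometry on the performance of high-dimensional ridge-regularized generalized robust regression estimators. \emph{Probab. Theory Related Fields} 170.
\item El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in high-dimensions? The case of linear models. \emph{J. Mach. Learn. Res.} 19.
\item Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R. J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.} 50.
\item He, S. and Yang, Y. (2026). Conformal prediction for multi-step forecasting: conditional coverage and sharp score calibration rates. arXiv:2611.12004.
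\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \emph{Ann. Statist.} 38.
\item Ing, C.-K. and Wei, C.-Z. (2003). On same-realization prediction in an infinite-order autoregressive process. \emph{J. Multivariate Anal.} 85.
\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.
\item Louart, C. and Couillet, R. (2018). Concentration of measure and large random matrices with an application to sample covariance matrices. arXiv:1805.08295.
\item Loubaton, P. and Mestre, X. (2022). On the asymptotic behaviour of the eigenvalue distribution of block correlation matrices of high-dimensional time series. \emph{Random Matrices Theory Appl.} 11.
\item Mallinar, N., Simon, J. B., Abedsoltan, A., Pandit, P., Belkin, M. and Nakkiran, P. (2022). Benign, tempered, or catastrophic: toward a refined taxonomy of overfitting. \emph{NeurIPS} 35.
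\item Moniri, B. and Hassani, H. (2024). Asymptotics of linear regression with linearly dependent data. arXiv:2412.03702.
\item Nagel, S. (2025). Seemingly virtuous complexity in return prediction. NBER working paper.
\item Nakakita, S. and Imaizumi, M. (2022). Benign overfitting in time series linear models with over-parameterization. arXiv:2204.08369.
\item Pan, L. and Politis, D. N. (2016). Bootstrap prediction intervals for linear, nonlinear and nonparametric autoregressions. \emph{J. Statist. Plann. Inference} 177.
\item Pananjady, A., Muthukumar, V. and Thangaraj, A. (2024). Just wing it: near-optimal estimation of missing mass in a Markovian sequence. \emph{J. Mach. Learn. Res.} 25.
\item Paparoditis, E. and Politis, D. N. (2002). The local bootstrap for Markov processes. \emph{J. Statist. Plann. Inference} 108.
\item Paparoditis, E. and Shang, H. L. (2023). Bootstrap prediction bands for functional time series. \emph{J. Amer. Statist. Assoc.} 118. arXiv:2004.03971.
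\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer.
\item Steinberger, L. and Leeb, H. (2023). Conditional predictive inference for stable algorithms. \emph{Ann. Statist.} 51.
\item Thombs, L. A. and Schucany, W. R. (1990). Bootstrap prediction intervals for autoregression. \emph{J. Amer. Statist. Assoc.} 85.
\item Zhai, P. S., Cheng, M. and Wu, W. B. (2026). Conformal coverage of time series: validity and inference. arXiv:2609.33868.
\end{list}

\end{document}
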